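\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Prb{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\pmax{p_{\mathrm{max}}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\ty[1]{\mathsf{#1}}

\title{An improved upper bound for\\ 1-independent percolation on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
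A random spanning subgraph of a graph $G$ is 1-independent if its restrictions to any two vertex-disjoint sets of edges are independent. Let $\pmax(G)$ be the edge probability above which every such random subgraph percolates. Balister and Bollob\'as asked for the value of $\pmax(\Z^2)$. We prove that $\pmax(\Z^2)\le 0.82$, improving the computer-assisted bound of $0.8457$ due to Balister, Johnston, Savery, and Scott. Our proof is a contour argument which ends in seven linear inequalities, and it can be checked by hand. We also show that when edges are open with probability at least $0.82$, rectangles are crossed with exponentially high probability and each vertex has a positive probability of lying in the infinite component.
\end{abstract}

\section{Introduction}

By a \emph{bond percolation model} on a graph $G$ we mean a random assignment of a status, \emph{open} or \emph{closed}, to each edge of $G$. The model is \emph{1-independent} if two events are independent whenever they are determined by sets of edges which have no endpoint in common. It \emph{percolates} if, with positive probability, the graph of open edges has an infinite component.

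Such models arise from renormalisation. One divides the plane into blocks and joins two neighbouring blocks when a suitable event occurs in their union. Little is usually known about the resulting model except that it is 1-independent and that its edges are likely to be open, so one needs a criterion for percolation which uses nothing else. The constant in this criterion feeds directly into numerical bounds on other critical probabilities (see \cite{BBW,BR,RW}).

Following Balister and Bollob\'as~\cite{BB}, write $\cD_{\ge p}(G)$ for the set of 1-independent models on $G$ in which no edge is open with probability less than $p$, and put
\[
 \pmax(G)=\sup\big\{p:\cD_{\ge p}(G)\text{ contains a model which does not percolate}\big\}.
\]
They found this quantity for locally finite trees and raised the case of the square lattice.

\begin{question}[\cite{BB}]\label{q:main}
Determine $\pmax(\Z^2)$.
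\end{question}

That $\pmax(\Z^2)<1$ follows from the domination theorem of Liggett, Schonmann, and Stacey~\cite{LSS}. Balister, Bollob\'as, and Walters~\cite{BBW} obtained the upper bound $0.8639$ by repeated $2\times2$ renormalisation. Balister, Johnston, Savery, and Scott~\cite{BJSS} refined that renormalisation and solved a sequence of linear programs by computer to reach $0.8457$, which as far as we know has not been improved since. In the other direction, Day, Falgas-Ravry, and Hancock~\cite{DFH} showed that $\pmax(\Z^2)\ge4-2\sqrt3$. This was raised to $0.555197\dots$ in~\cite{BJSS}, where strong statistical evidence is also given for a lower bound of $0.5921$. For models which are in addition positively associated, K\"ohler-Schindler and Sulser~\cite{KS} showed that the threshold is at most $0.77$.

Our main result lowers the upper bound for general 1-independent models.

\begin{theorem}\label{thm:main}
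Every model in $\cD_{\ge0.82}(\Z^2)$ almost surely has exactly one infinite open component. In particular, $\pmax(\Z^2)\le0.82$.
\end{theorem}

We deduce this from an estimate for crossing probabilities which is uniform over all the models concerned.

\begin{theorem}\label{thm:cross}
Let $m$ and $n$ be positive integers and let $\rho=0.9991$. Under any model in $\cD_{\ge0.82}(\Z^2)$, the rectangle $[0,m]\times[0,n]$ contains an open path joining its left and right sides with probability at least $1-733\,m\rho^n$.
\end{theorem}

For dependent models, percolation does not by itself imply that a prescribed vertex can lie in an infinite component. This point is raised in~\cite{BJSS}, where a separate computation gives the stronger conclusion for edge probability at least $0.8459$. The next result shows that no separate computation is needed above $7/9$. Together with Theorem~\ref{thm:main}, it replaces $0.8459$ by $0.82$.

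\begin{theorem}\label{thm:origin}
Let $p>7/9$. If a model in $\cD_{\ge p}(\Z^2)$ percolates, then each vertex of $\Z^2$ has a positive probability of lying in an infinite open component.
\end{theorem}

The proof of Theorem~\ref{thm:cross} uses no renormalisation. Its starting point is the standard Peierls argument for dependent models, in which one counts dual paths and keeps from each a set of edges whose statuses are independent (see, for example, Section~10 of~\cite{Dur}). We sharpen this in three ways. First, after keeping an edge we jump to the last visit of the path to a $3\times2$ box around that edge, so that many paths are counted together. Second, we remember a few of the faces to which the path cannot return, as is done in finite-memory bounds for self-avoiding walks~\cite{PT}. Third, we make use of some of the discarded edges. Where the path turns, it crosses two edges with a common endpoint, and these may be perfectly correlated. However, the edge needed for a left turn is independent of the edge needed for a right turn, so the two turns cannot both be free.

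Section~\ref{sec:upper} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:cross}, and Section~\ref{sec:origin} the proof of Theorem~\ref{thm:origin}. We do not settle Question~\ref{q:main}, and in Section~\ref{sec:open} we comment on the limits of the argument.

\subsection{Notation and preliminaries}

A \emph{face} is a unit square of the lattice $\Z^2$. The distance between two faces is the $\ell^\infty$-distance between their centres. An \emph{arc} $F\to F'$ is an ordered pair of faces with a common edge, and we say that the arc \emph{crosses} this edge. Looking from $F$ towards $F'$, one endpoint of the edge is the \emph{left end} of the arc and the other is its \emph{right end}. An arc $a$ is closed if the edge it crosses is closed, and we write $[a]$ for this event. We use the same notation for edges.

A \emph{dual path} is a finite sequence of distinct faces in which consecutive faces form arcs. We draw it through the centres of its faces. It is \emph{closed} if all its arcs are closed, and \emph{consistent} if no vertex is the left end of one of its arcs and the right end of another. Consistency is preserved by taking subpaths and by all isometries of the lattice.

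\begin{lemma}\label{lem:dual}
Suppose that $[0,m]\times[0,n]$ contains no open path joining its left and right sides. Then there is a closed, consistent dual path from a face in $[0,m]\times[-1,0]$ to a face in $[0,m]\times[n,n+1]$, all of whose other faces lie in $[0,m]\times[0,n]$.
\end{lemma}
\begin{proof}
Apart from consistency, this is the usual planar duality (see Chapter~3 of~\cite{BR}). Extend the dual path by a downward ray from its first face and an upward ray from its last. The resulting simple curve divides the plane into two parts. One part contains the left ends of all the arcs and the other contains the right ends.
\end{proof}

The following inequality is what limits the total weight of left and right turns.

\begin{lemma}\label{lem:turn}
Consider a model in $\cD_{\ge1-q}(\Z^2)$. Let $e$, $f$, and $g$ be edges such that $f$ and $g$ have no common endpoint, let $D$ be any event, and let $\alpha\ge\beta\ge0$. Then
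\[
 \alpha\,\Prb([e]\cap[f]\cap D)+\beta\,\Prb([e]\cap[g]\cap D)+\alpha\,\Prb([e]\cap D^c)\le q(\alpha+q\beta).
\]
\end{lemma}
\begin{proof}
The left-hand side is the expectation of a random variable which vanishes when $e$ is open, is at most $\alpha$ unless $f$ and $g$ are both closed, and is always at most $\alpha+\beta$. It is therefore at most $\alpha\Prb([e])+\beta\Prb([f]\cap[g])\le\alpha q+\beta q^2$.
\end{proof}

\section{Upper bound on \texorpdfstring{$\pmax(\Z^2)$}{pmax(Z2)}}\label{sec:upper}

Throughout this section we set $q=0.18$ and $\rho=0.9991$, and we fix a model in $\cD_{\ge1-q}(\Z^2)$ and a non-empty set $\Omega$ of faces. Given an arc $a$ and a set $R$ of faces, an \emph{$(a,R)$-path} is a closed, consistent dual path whose first arc is $a$, whose last face is in $\Omega$, and none of whose faces after the first is in $R$.

A \emph{frame} is a system of coordinates obtained by applying an isometry of the plane which takes the set of centres of faces onto $\Z^2$. Reflections are allowed. In a frame, faces have integer coordinates and vertices have half-integer coordinates. In any frame we name the arcs
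\[
 e=(0,0)\to(0,1),\qquad b=(0,0)\to(1,0),\qquad f_\pm=(0,1)\to(\pm1,1),
\]
and the sets of faces
\[
 B=\{-1,0,1\}\times\{0,1\},\qquad Q=\{0,1\}\times\{0,1\}.
\]
See Figure~\ref{fig:box}. Our aim is to bound the probability that an $(e,R)$-path exists. For the induction we also need two variants of this event.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.5]
 \fill[black!8] (-1.5,-0.5) rectangle (1.5,1.5);
 \fill[black!25] (-1.5,-0.5) rectangle (0.5,0.5);
 \foreach \x in {-2.5,-1.5,-0.5,0.5,1.5,2.5} \draw[black!45] (\x,-1.5)--(\x,2.5);
 \foreach \y in {-1.5,-0.5,0.5,1.5,2.5} \draw[black!45] (-2.5,\y)--(2.5,\y);
 \draw[thick] (-1.5,-0.5) rectangle (1.5,1.5);
 \draw[->,very thick] (0,0)--(0,0.93); \node at (-0.13,0.25) {$e$};
 \draw[->,dashed] (0,0)--(0.9,0); \node at (0.72,0.15) {$b$};
 \draw[->,dashed] (0,1)--(0.9,1); \node at (0.72,1.16) {$f_+$};
 \draw[->,dashed] (0,1)--(-0.9,1); \node at (-0.7,1.16) {$f_-$};
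 \draw[->,thick] (0,1.1)--(0,1.85); \node at (0,2.05) {$S_*$};
 \draw[->,thick] (1,1.1)--(1,1.85); \node at (1,2.05) {$C_+$};
 \draw[->,thick] (-1,1.1)--(-1,1.85); \node at (-1,2.05) {$C_-$};
 \draw[->,thick] (1.1,1)--(1.85,1); \node at (2.1,1) {$T_+$};
 \draw[->,thick] (-1.1,1)--(-1.85,1); \node at (-2.1,1) {$T_-$};
 \draw[->,thick] (1.1,0)--(1.85,0); \node at (2.1,0) {$W_*$};
 \draw[->,thick] (1,-0.1)--(1,-0.85); \node at (1,-1.05) {$U_*$};
 \foreach \x/\y in {0.5/0.5,-0.5/0.5,0.5/1.5,-0.5/1.5,0.5/-0.5} \fill (\x,\y) circle (0.04);
 \node at (0.7,0.62) {$x_+$}; \node at (-0.7,0.62) {$x_-$};
 \node at (0.7,1.64) {$y_+$}; \node at (-0.7,1.64) {$y_-$};
 \node at (0.37,-0.64) {$z$};
\end{tikzpicture}
\caption{The box $B$ and the seven arcs by which a path may leave it for the last time, labelled by the events of Table~\ref{tab:succ}. The dark faces $(-1,0)$ and $(0,0)$ always belong to $R$.}
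\label{fig:box}
\end{figure}

\begin{definition}\label{def:events}
Given a frame and a set $R$ of faces, let $\cE(R)$ be the event that there is an $(e,R)$-path. Let $\cT(R)$ be the event that there is an $(e,R)$-path which does not use the arc $(1,0)\to(1,-1)$. Let $\cC(R)$ be the event that at least one of the following holds:
\begin{itemize}
 \item[(C1)] there is an $(e,R)$-path;
 \item[(C2)] $e$ is closed and there is a $(b,R)$-path;
 \item[(C3)] $b$ is closed and there is an $(f_-,R\cup Q)$-path.
\end{itemize}
\end{definition}

\begin{definition}\label{def:states}
A \emph{state} consists of a frame, a deterministic set $R$ of faces, and one of the seven \emph{types} in Table~\ref{tab:types}. We require that $R$ contains $(0,0)$, $(-1,0)$, and the further faces listed for that type. The table also specifies the \emph{event} and the \emph{weight} of the state. The \emph{depth} of the state is the distance from the face $(0,0)$ to $\Omega$.
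\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{clll}\toprule
Type & Event & Further faces in $R$ & Weight\\\midrule
$\ty S$ & $\cE(R)$ & $(1,0)$ & $s=733$\\
$\ty W$ & $\cE(R)$ & $(1,-1)$ & $w=865$\\
$\ty U$ & $\cE(R)$ & $(0,-1)$, $(-1,1)$ & $u=798$\\
$\ty T$ & $\cT(R)$ & $(0,-1)$ & $t=889$\\
$\ty T'$ & $\cT(R)$ & $(0,-1)$, $(-1,1)$ & $t'=654$\\
$\ty C$ & $\cC(R)$ & $(0,-1)$, $(-2,0)$ & $c=1143$\\
$\ty C'$ & $\cC(R)$ & $(0,-1)$, $(-2,0)$, $(1,-1)$ & $c'=970$\\\bottomrule
\end{tabular}
\caption{The seven types of state. The set $R$ may contain other faces as well.}
\label{tab:types}
\end{table}

\begin{proposition}\label{prop:main}
Let $n\ge1$. If a state has weight $\lambda$ and depth at least $n$, then its event has probability at most $\lambda\rho^{n-1}$.
\end{proposition}

We first deduce the two theorems, and then prove the proposition in Section~\ref{sec:prop}.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cross}}

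\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Let $R$ be the row of faces between heights $-1$ and $0$, and let $\Omega$ be the row between heights $n$ and $n+1$. If there is no open crossing, then by Lemma~\ref{lem:dual} there is an $(a,R)$-path, where $a$ is one of the $m$ upward arcs crossing the bottom side of the rectangle. For each such $a$, this is the event of a state of type $\ty S$ and depth $n+1$. Proposition~\ref{prop:main} and a union bound complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class $\cD_{\ge0.82}(\Z^2)$ is invariant under the isometries of the lattice, so Theorem~\ref{thm:cross} applies to rectangles in any position and in either direction. Let $K_j$ be the rectangle $[0,2^{j+1}]\times[0,2^j]$ for even $j$ and $[0,2^j]\times[0,2^{j+1}]$ for odd $j$. By the Borel--Cantelli lemma, almost surely all but finitely many $K_j$ contain an open path joining their short sides. Such paths in $K_j$ and $K_{j+1}$ must meet, so there is an infinite open component.

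In the same way, almost surely for all large $j$ the rectangle $[-2j,2j]\times[j,2j]$ and its three rotations about the origin are all crossed lengthways. The union of the four crossings is connected, and it meets every infinite component which meets $[-j,j]^2$. Hence there is only one infinite component.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

Fix a state of depth at least $n\ge2$. Unless we say otherwise, coordinates and the symbols $e$, $b$, $f_\pm$, $B$, and $Q$ refer to its frame. Put $R'=R\cup B$, and name the vertices
\[
 x_\pm=(\pm\tfrac12,\tfrac12),\qquad y_\pm=(\pm\tfrac12,\tfrac32),\qquad z=(\tfrac12,-\tfrac12).
\]
Thus $e$ crosses $x_-x_+$, the arc $f_\pm$ crosses $x_\pm y_\pm$, and $b$ crosses $x_+z$.

Table~\ref{tab:succ} defines eight \emph{successor} events. Each is an event from Definition~\ref{def:events} taken in a new frame. The set of faces, $R'$ or $R\cup Q$, is the one formed in the old frame.

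\begin{table}[ht]
\centering
\small
\begin{tabular}{cllll}\toprule
Name & Event & New label of $(i,j)$ & New arc $e$ & Type\\\midrule
$S_*$ & $\cE(R')$ & $(i,\,j-1)$ & $(0,1)\to(0,2)$ & $\ty S$\\
$C_+$ & $\cC(R')$ & $(i-1,\,j-1)$ & $(1,1)\to(1,2)$ & $\ty C$\\
$C_-$ & $\cC(R')$ & $(-i-1,\,j-1)$ & $(-1,1)\to(-1,2)$ & $\ty C$; also $\ty C'$ if $(-2,0)\in R$\\
$T_+$ & $\cT(R')$ & $(j-1,\,i-1)$ & $(1,1)\to(2,1)$ & $\ty T$\\
$T_-$ & $\cT(R')$ & $(j-1,\,-i-1)$ & $(-1,1)\to(-2,1)$ & $\ty T$; also $\ty T'$ if $(-2,0)\in R$\\
$W_*$ & $\cE(R')$ & $(-j,\,i-1)$ & $(1,0)\to(2,0)$ & $\ty W$ if $(0,-1)\in R$;\\
 & & & & $\ty S$ if $(1,-1)\in R$\\
$U_*$ & $\cE(R')$ & $(i-1,\,-j)$ & $(1,0)\to(1,-1)$ & $\ty U$ if $(0,-1)\in R$\\
$N_*$ & $\cE(R\cup Q)$ & $(j-1,\,-i)$ & $(0,1)\to(-1,1)$ & $\ty U$\\\bottomrule
\end{tabular}
\caption{The successor events. The last two columns use the old coordinates.}
\label{tab:succ}
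\end{table}

\begin{lemma}\label{lem:types}
Each successor is the event of a state of depth at least $n-1$, of each type shown for it in Table~\ref{tab:succ}, provided the condition given there holds.
\end{lemma}
\begin{proof}
The new face $(0,0)$ always lies in $B$, which gives the bound on the depth. For the types, we list in old coordinates the faces which Definition~\ref{def:states} requires, in the order in which they appear there.
\begin{itemize}
 \item For $S_*$ they are $(0,1)$, $(-1,1)$, $(1,1)$.
 \item For $C_\pm$ they are $(\pm1,1)$, $(0,1)$, $(\pm1,0)$, $(\mp1,1)$. For $C_-$ to have type $\ty C'$ we also need $(-2,0)$.
 \item For $T_\pm$ they are $(\pm1,1)$, $(\pm1,0)$, $(0,1)$. For $T_-$ to have type $\ty T'$ we also need $(-2,0)$.
 \item For $W_*$ they are $(1,0)$, $(1,1)$, followed by $(0,-1)$ for type $\ty W$ or by $(1,-1)$ for type $\ty S$.
 \item For $U_*$ they are $(1,0)$, $(0,0)$, $(1,1)$, $(0,-1)$.
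 \item For $N_*$ they are $(0,1)$, $(0,0)$, $(1,1)$, $(-1,0)$.
\end{itemize}
In the first five cases, each face either lies in $B$ or is assumed in the table to lie in $R$. In the last case all four faces lie in $R\cup Q$.
\end{proof}

Let $h_\pm$ be the arc $(\pm1,2)\to(0,2)$, which has $y_\pm$ as one of its ends. This is the arc forbidden in the definition of $T_\pm$, and it is also the arc $f_-$ of the frame of $C_\pm$. Let $T_\pm^\circ\subseteq T_\pm$ be the event that some path witnessing $T_\pm$ avoids the reverse of $h_\pm$ as well.

If our state has type $\ty C$ or $\ty C'$, let $D$ be the event that $b$ is open. For the other five types, let $D$ be the whole probability space.

\begin{lemma}\label{lem:exit}
The event of the state is contained in the union of the following events.
\[
\begin{array}{rl@{\qquad\quad}rl}
 \textup{(i)} & [e]\cap S_*, & \textup{(v)} & [e]\cap W_*,\\[2pt]
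 \textup{(ii)}_\pm & [e]\cap C_\pm, & \textup{(vi)} & [e]\cap U_*,\\[2pt]
 \textup{(iii)}_\pm & [e]\cap[f_\pm]\cap D\cap T_\pm^\circ, & \textup{(vii)} & D^c\cap N_*.\\[2pt]
 \textup{(iv)} & [e]\cap D^c\cap T_+,
\end{array}
\]
Moreover, we may omit $\textup{(ii)}_-$ and $\textup{(iii)}_-$ for types $\ty U$ and $\ty T'$, omit \textup{(v)} for type $\ty S$, and omit \textup{(vi)} for all types other than $\ty U$ and $\ty C$.
\end{lemma}
\begin{proof}
If the type is $\ty C$ or $\ty C'$ and (C3) holds, then (vii) holds by definition. In every other case $e$ is closed, and the event of the state is witnessed by a path $P$ which is an $(e,R)$-path or a $(b,R)$-path. The second possibility arises only for types $\ty C$ and $\ty C'$, and it implies that $D$ fails.

Let $F$ be the last face of $P$ which lies in $B$. The second face of $P$ is in $B$, so $F$ is not the first face of $P$, and hence $F\notin R$. The depth is at least $2$, so $B\cap\Omega=\emptyset$ and $F$ is not the last face of $P$. Let $P'$ be the part of $P$ from $F$ onwards and let $a$ be its first arc. Then $P'$ is an $(a,R')$-path.

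If $F=(0,1)$, then $a$ leads to $(0,2)$ and (i) holds.

Suppose that $F=(1,0)$, which is impossible for type $\ty S$. Then $a$ leads to $(2,0)$ or to $(1,-1)$, and (v) or (vi) holds respectively. The second alternative is impossible for types $\ty W$ and $\ty C'$, where $(1,-1)\in R$, and for types $\ty T$ and $\ty T'$, where this arc is forbidden.

It remains to consider $F=(\eps,1)$ with $\eps=\pm1$. For types $\ty U$ and $\ty T'$ we must have $\eps=1$, since $(-1,1)\in R$. If $a$ leads to $(\eps,2)$, then $C_\eps$ holds through (C1). We may therefore assume that $a=(\eps,1)\to(2\eps,1)$, which is the arc $b$ of the frame of $C_\eps$.

Suppose first that $P'$ uses $h_\eps$. The part of $P'$ from $F$ to $(\eps,2)$, followed by the step from $(\eps,2)$ back to $F$, forms a cycle $\Gamma$ in the dual lattice. This cycle crosses the edge joining $y_\eps$ to the vertex $v=(3\eps/2,3/2)$ exactly once, so $y_\eps$ and $v$ lie on opposite sides of it. The rest of $P'$ has no face in common with $\Gamma$ and begins at $(0,2)$, which has $y_\eps$ as a corner. All of its faces therefore lie on the same side of $\Gamma$ as $y_\eps$. In particular it avoids $(2\eps,2)$, which has $v$ as a corner. It also avoids $(\eps,1)$, $(2\eps,1)$, and $(\eps,2)$, which lie on $\Gamma$. These four faces form the set $Q$ of the frame of $C_\eps$. Since $a$ is closed, the part of $P'$ beginning with $h_\eps$ shows that $C_\eps$ holds through (C3).

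Now suppose that $P'$ does not use $h_\eps$, so that $T_\eps$ holds. There are three possibilities for the face which precedes $F$ in $P$.
\begin{itemize}
 \item It is $(\eps,2)$. Then the arc $(\eps,1)\to(\eps,2)$ is closed, so $C_\eps$ holds through (C2).
 \item It is $(\eps,0)$. As $P$ does not visit $(-1,0)$, we have $\eps=1$. The vertex $x_+$ is the left end of one of the arcs $e$ and $(1,0)\to(1,1)$ and the right end of the other, so by consistency $P$ does not use $e$. Hence $P$ is a $(b,R)$-path, $D$ fails, and (iv) holds.
 \item It is $(0,1)$. Then $P$ uses $f_\eps$, which is therefore closed. The vertex $y_\eps$ is the left end of one of the arcs $f_\eps$ and $(0,2)\to(\eps,2)$ and the right end of the other. By consistency $P'$ avoids the reverse of $h_\eps$, so $T_\eps^\circ$ holds. If $D$ holds, we have $\text{(iii)}_\eps$. If $D$ fails and $\eps=1$, we have (iv). If $D$ fails and $\eps=-1$, then the part of $P$ from $(0,1)$ onwards is an $(f_-,R\cup Q)$-path, and we have (vii).\qedhere
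\end{itemize}
\end{proof}

\begin{lemma}\label{lem:indep}
In each of the intersections \textup{(i)--(vii)}, the last event is independent of the intersection of the preceding ones.
\end{lemma}
\begin{proof}
Say that a set $Y$ of faces \emph{shields} a vertex if it contains two diagonally opposite faces at that vertex. Every edge at a shielded vertex borders a face of $Y$. After its first arc, an $(a,Y)$-path crosses no edge which borders a face of $Y$. So if $Y$ shields a vertex which is not an end of $a$, then no $(a,Y)$-path crosses an edge at that vertex.

The set $R'$ shields $x_-$ and $x_+$. Neither vertex is an end of $h_\pm$ or of any of the seven arcs leaving $B$ in Figure~\ref{fig:box}. Hence $S_*$, $C_\pm$, $T_\pm$, $T_\pm^\circ$, $W_*$, and $U_*$ are determined by edges which meet neither $x_-$ nor $x_+$. This deals with (i), $\text{(ii)}_\pm$, (v), and (vi).

Three of the four edges at $y_\pm$ border $B$, and the fourth is crossed by $h_\pm$. Also, $y_\pm$ is not an end of $(\pm1,1)\to(\pm2,1)$. Thus $T_\pm^\circ$ is determined by edges which avoid $y_\pm$ as well as $x_-$ and $x_+$. This completes the proof when $D$ is the whole space.

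For types $\ty C$ and $\ty C'$, the event $D$ is determined by the edge $x_+z$. Here $(0,-1)\in R$, and $(1,0)$ lies in both $B$ and $Q$, so both $R'$ and $R\cup Q$ shield $z$. The edges determining $T_\pm$ and $T_\pm^\circ$ may therefore be taken to avoid $z$ too, which gives $\text{(iii)}_\pm$ and (iv). Finally, $R\cup Q$ shields $x_+$ and $z$, while the ends of $f_-$ are $x_-$ and $y_-$. So $N_*$ is independent of $D$, which gives (vii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $n$. The case $n=1$ is trivial, as all the weights exceed $1$. Let $n\ge2$ and fix a state of depth at least $n$. By Lemma~\ref{lem:types} and the induction hypothesis, a successor of weight $\lambda$ has probability at most $\lambda\rho^{n-2}$. We apply a union bound to the events of Lemma~\ref{lem:exit} and factorise each probability using Lemma~\ref{lem:indep}. Dropping the common factor $q\rho^{n-2}$, the contributions are at most the following.
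\begin{itemize}
 \item The event (i) contributes $s$, and $\text{(ii)}_+$ contributes $c$.
 \item The event $\text{(ii)}_-$ contributes $c$ for types $\ty S$, $\ty W$, $\ty T$, and $c'$ for types $\ty C$, $\ty C'$.
 \item The arcs $f_+$ and $f_-$ have no common end. By Lemma~\ref{lem:turn}, the events $\text{(iii)}_\pm$ and (iv) together contribute $t+qt$ for types $\ty S$, $\ty W$, $\ty T$, and $t+qt'$ for types $\ty C$, $\ty C'$. For types $\ty U$, $\ty T'$ only $\text{(iii)}_+$ is present, and it contributes $t$.
 \item The event (v) contributes $w$ for types $\ty U$, $\ty T$, $\ty T'$, $\ty C$, and $s$ for types $\ty W$, $\ty C'$.
 \item The event (vi) contributes $u$ for types $\ty U$, $\ty C$.
 \item The event (vii) contributes $u$ for types $\ty C$, $\ty C'$.
\end{itemize}
In all cases not mentioned, the event is empty or may be omitted. Hence the event of the state has probability at most $\rho^{n-2}$ times the total shown in Table~\ref{tab:check}. In every row the total is less than $\rho=0.9991$ times the weight, which completes the induction.
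\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{clrr}\toprule
Type & Total & Exact value & Weight\\\midrule
$\ty S$ & $q(s+2c+t+qt)$ & $732.2436$ & $733$\\
$\ty W$ & $q(2s+2c+t+qt)$ & $864.1836$ & $865$\\
$\ty U$ & $q(s+c+t+w+u)$ & $797.0400$ & $798$\\
$\ty T$ & $q(s+2c+t+qt+w)$ & $887.9436$ & $889$\\
$\ty T'$ & $q(s+c+t+w)$ & $653.4000$ & $654$\\
$\ty C$ & $q(s+c+c'+t+qt'+w+2u)$ & $1136.4696$ & $1143$\\
$\ty C'$ & $q(2s+c+c'+t+qt'+u)$ & $969.0696$ & $970$\\\bottomrule
\end{tabular}
\caption{The seven inequalities, with $q=0.18$.}
\label{tab:check}
\end{table}

\section{Percolation from a given vertex}\label{sec:origin}

We now prove Theorem~\ref{thm:origin}. Counting paths produces one edge which is fairly likely to be open, given an open route from one of its endpoints to infinity. From there we can follow a path to the required vertex using the recursion behind the one-dimensional Lov\'asz local lemma (compare \cite{DFH,LSS,She}).

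\begin{proof}[Proof of Theorem~\ref{thm:origin}]
Let $q=1-p<2/9$ and choose $r\in(0,1/3)$ with $r(1-r)\ge q$. Fix a vertex $v$. Since the model percolates, there is a finite box $\Lambda$ containing $v$ which meets an infinite open component with some probability $\delta>0$.

For $k\ge1$, let $\Pi_k$ be the set of paths $\pi=v_0v_1\dots v_k$ in $\Z^2$ whose only vertex in $\Lambda$ is $v_k$. Then $|\Pi_k|\le4\cdot3^{k-1}|\Lambda|$. For such a path, let $A_\pi$ be the event that there is an infinite open path which starts at $v_0$ and avoids $\Lambda\cup\{v_1,\dots,v_k\}$. Given an infinite open path starting in $\Lambda$, the $k$ edges which follow its last vertex in $\Lambda$ form, in reverse order, an open path $\pi\in\Pi_k$ for which $A_\pi$ holds. As $r<1/3$, we can therefore fix a large $k$ and a path $\pi\in\Pi_k$ such that
\[
 \Prb(A_\pi\cap\{\pi\text{ is open}\})\ge\frac{\delta}{|\Pi_k|}>r^k.
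\]

Extend $\pi$ inside $\Lambda$ to a path $v_0v_1\dots v_\ell$ with $v_\ell=v$. For $0\le i\le\ell$, let $H_i$ be the event that $A_\pi$ holds and the path $v_0\dots v_i$ is open, and put $a_i=\Prb(H_i)$. Since $a_0\le1$ and $a_k>r^k$, there is some $j$ with $1\le j\le k$ and $a_j\ge ra_{j-1}$. Note that $a_j\ge a_k>0$.

For $1\le i<\ell$, the event $H_{i-1}$ is determined by edges which meet neither $v_i$ nor $v_{i+1}$. Thus
\[
 a_i-a_{i+1}\le\Prb(H_{i-1}\cap[v_iv_{i+1}])\le qa_{i-1}.
\]
So $a_i\ge ra_{i-1}$ implies $a_{i+1}\ge(1-q/r)a_i\ge ra_i$. By induction, $a_\ell\ge r^{\ell-j}a_j>0$. On the event $H_\ell$, the vertex $v$ lies in an infinite open component.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} is still far from the lower bounds quoted in the introduction, and Question~\ref{q:main} remains open. Changing the weights in Table~\ref{tab:types} will gain almost nothing. Indeed, when $q=0.182$ every total in Table~\ref{tab:check} exceeds the corresponding weight, so the matrix of the system has spectral radius greater than $1$.

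There are two evident losses in the argument. The union bound ignores the possibility that two exits from $B$ lead on to the same path, and the U-turns (vi) and (vii) are counted with no saving like that of Lemma~\ref{lem:turn}. A natural next target is $3/4$, the value of $\pmax$ for trees with branching number at least~$2$~\cite{BB}. We have not been able to reach it.

\begin{problem}
Is $\pmax(\Z^2)\le3/4$?
\end{problem}

The recursion in Section~\ref{sec:origin} works for all $p\ge3/4$ if we take $r=1/2$. The constant $7/9$ is needed only to find an edge at which to start it.

\begin{problem}
Does Theorem~\ref{thm:origin} hold for all $p\ge3/4$?
\end{problem}

\end{document}
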